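\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathrm A}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\dup}{\mathrm d}
\newcommand{\W}{\mathsf W}
\newcommand{\I}{\mathscr I}
\newcommand{\zr}[1]{z^{(#1)}}
\newcommand{\lar}[1]{\lambda^{(#1)}}

\begin{document}

\title{An elliptic $\A_n$ AFLT integral with $n+1$ partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\A_n$ AFLT integral of Albion, Rains and Warnaar is a Selberg integral containing two Jack polynomials. It has been lifted to the elliptic level, still with two labels, and it has been extended to $n+1$ partitions at the Jack and Macdonald levels. We prove an elliptic $\A_n$ AFLT integral with $n+1$ partitions. Its integrand contains new elliptic functions, given by sums over tableaux, which reduce to elliptic interpolation functions at the two ends of the Dynkin diagram and factorise for $t=q$. The integral is a special case of a product formula in which the squares of the partitions are replaced by any number of free complex parameters.
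\end{abstract}

\maketitle

\section{Introduction}

The AGT correspondence \cite{AGT10} expresses conformal blocks as sums of explicit products, indexed by tuples of partitions. The approach to it of Alba, Fateev, Litvinov and Tarnopolsky (AFLT) \cite{AFLT11} rests on the fact that the Selberg average of a suitable product of two Jack polynomials factorises. Albion, Rains and Warnaar \cite{ARW21} extended this to the $\A_n$ Selberg integral of \cite{Warnaar09}, which has a set of variables $t^{(r)}$ for each vertex of the Dynkin diagram. Their main result, the $\A_n$ AFLT integral, is a product formula for the average
\[
\Big\langle P^{(1/\gamma)}_{\la}\big[t^{(1)}\big]\,P^{(1/\gamma)}_{\mu}\big[t^{(n)}+\beta/\gamma-1\big]\Big\rangle .
\]
Here the two partitions sit at the two ends of the diagram. For $\gamma=1$ they showed that the average of $\prod_{r=1}^{n+1}s_{\lar r}[t^{(r)}-t^{(r-1)}]$ also factorises \cite[Theorem~1.3]{ARW21}, and for $n=1$ they found an elliptic version \cite[Theorem~1.4]{ARW21}. They asked for an integral with $n+1$ partitions for general $\gamma$, and for an elliptic integral for general $n$.

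These questions have since been answered separately. The same authors proved an elliptic $\A_n$ AFLT integral with two interpolation functions in \cite{ARW25}. For $n+1$ partitions, the product of Schur functions must be replaced by a generalised Jack or Macdonald polynomial. The factorisation of the resulting averages was conjectured in \cite{MS14,MMZ14,Zenkevich15}. It was proved for $n=1$ by Chen, Wang and Zhang \cite{CWZ26}, and for all $n$ by Yuan, Chen, Wang and Zhang \cite{YCWZ26,CYWZ26}; see also \cite{FOS20}. The elliptic case is listed as a direction for future work in \cite{CYWZ26}. In this paper we answer both questions at once, by constructing elliptic functions indexed by $n+1$ partitions and evaluating their averages.

To state the results, fix $p,q,t$ with $|p|,|q|,|t|,|pq/t|<1$, let $c:=(pq/t)^{1/2}$, and put
\[
\theta(z):=\prod_{i\geq0}(1-zp^i)(1-p^{i+1}/z),\qquad
\Gamma(z):=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
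\]
An \emph{alphabet} is a finite formal sum $B=\sum_i n_i\beta_i$ of \emph{letters} $\beta_i\in\mathbb C^*$ with integer coefficients. Alphabets are multiplied as in the group ring of $\mathbb C^*$, and we write
\[
\bar B:=\sum_i n_i\beta_i^{-1},\qquad \theta[B]:=\prod_i\theta(\beta_i)^{n_i},\qquad \Gamma[B]:=\prod_i\Gamma(\beta_i)^{n_i}.
\]
With a vector $z=(z_1,\dots,z_k)$ we associate the alphabet $Z:=\sum_i(z_i+z_i^{-1})$, and likewise for other letters. With the usual convention that $\pm$ indicates a product over signs, let
\[
\Delta(z):=\prod_{i<j}\frac{\Gamma(tz_i^{\pm}z_j^{\pm})}{\Gamma(z_i^{\pm}z_j^{\pm})}\prod_i\frac1{\Gamma(z_i^{\pm2})}.
\]

Let $n\geq1$ and $0=k_0\leq k_1\leq\dots\leq k_n$. Take a parameter $d$, put $D_r:=dc^r$, and let
\[
A_r:=a_r+b_r\quad(1\leq r\leq n),\qquad A_{n+1}:=a_{n+1}+b_{n+1}+a'+b',\qquad A:=A_1+\dots+A_{n+1},
\]
where
\begin{equation}\label{balance}
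t^{k_r-k_{r-1}-1}a_rb_r=1\quad(1\leq r\leq n),\qquad pq\,D_n^2\,a_{n+1}b_{n+1}a'b'=t^{k_n+3}.
\end{equation}
Parameters are always generic subject to the stated constraints. We set $A_0=A_{n+2}:=0$. Let $\zr r$ be a vector of $k_r$ variables with alphabet $Z_r$, and let $Z_0=Z_{n+1}:=0$. The elliptic $\A_n$ Selberg density is
\begin{equation}\label{density}
\prod_{r=1}^n\Delta\big(\zr r\big)\,\Gamma[U_rZ_r+cZ_{r-1}Z_r],\qquad U_r:=D_rA_r+t\bar A_{r+1}/D_r .
\end{equation}
This is the density of \cite{ARW25}, whose parameters $t_1,\dots,t_{2n+4}$ are the letters of $D_nA_1,\dots,D_nA_n$ and $t\bar A_{n+1}/D_n$. Its integral against $\prod\dup\zr r_i/\zr r_i$ is a nonzero product of elliptic gamma functions \cite[Theorem~1.1]{ARW25}. We write $\langle\,\cdot\,\rangle$ for the corresponding normalised average. The contours are described in Section~\ref{contours}.

We now define the functions to be averaged. For $W=w_1+\dots+w_N$ let
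\[
\sigma:=(1-t)(1-q^{-1}),\qquad Q(W):=(1+qt)\sum_{i<j}w_iw_j-(q+t)\sum_{i\leq j}w_iw_j .
\]
Define $H_d(W)$ by $H_d(0):=1$ and the recursion
\begin{equation}\label{Hrec}
\sum_{W=I+J}H_d(I)\,\theta\big[Q(J)/d^2-\sigma\bar IJ+(w^{-1}+tw)(c^2I+J/d^2)\big]=0 .
\end{equation}
The sum is over the $2^N$ ways of splitting the letters, and $w$ is any letter of $W$. We will see that the choice of $w$ does not matter. For example,
\[
H_d(w)=\frac{\theta(d^2)}{\theta(c^2)\,\theta(qw^2)\,\theta(d^2/qw^2)}.
\]
Further let
\[
Y_r:=\frac{(1-t)(cZ_r-Z_{r-1})}{D_{r-1}},\qquad
B_r:=\sum_{s<r}A_s+\frac{t\bar A_r}{D_{r-1}^2}+c^2\sum_{s>r}A_s,
\]
and
\begin{multline}\label{Phi}
\Phi(W):=\sum_{W=I_0+\dots+I_{n+2}}H_d(I_0)\,H_{1/D_n}(I_{n+2}/D_{n+1})\\
\times\theta\bigg[\sum_{r=0}^{n+2}B_rI_r+\sum_{r=1}^{n+1}\Big(Y_rI_r+\frac{Q(I_r)}{D_{r-1}^2}\Big)-\sigma\sum_{r<s}\bar I_rI_s\bigg].
\end{multline}
We say that the letters of $I_r$ have \emph{colour} $r$. The integration variables enter only through the $Y_r$, which are elliptic counterparts of the differences $t^{(r)}-t^{(r-1)}$. A tilde on a function indicates that $p$ and $q$ are interchanged.

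\begin{theorem}[Free parameters]\label{thm1}
Let $W$ and $\tilde W$ each be a sum of any number of generic letters. Then
\[
\big\langle\Phi(W)\,\tilde\Phi(\tilde W)\big\rangle=\theta\big[Q(W)+t\bar AW\big]\;\tilde\theta\big[\tilde Q(\tilde W)+t\bar A\tilde W\big].
\]
\end{theorem}

Partitions appear when the letters are placed on Young diagrams. Let $\chi_\la:=\sum_{(i,j)\in\la}q^{j-1}t^{1-i}$. Fix $0\leq m\leq n+1$ and partitions $\lar1,\dots,\lar{n+1}$, and put
\[
L_s:=\begin{cases}\chi_{\lar s}/b_s&\text{if }s\leq m,\\ t\bar\chi_{\lar s}/qb_s&\text{if }s>m,\end{cases}
\qquad L^+:=\sum_{s\leq m}L_s,\qquad L^-:=\sum_{s>m}L_s .
\]
By Lemma~\ref{tableaux}, $\Phi$ has a limit at $W=L^{\pm}$, in which \eqref{Phi} becomes a sum over tableaux. For $s\leq m$ the squares of $\lar s$ have colours in $\{0,\dots,s\}$, weakly decreasing along rows and columns. For $s>m$ they have colours in $\{s,\dots,n+2\}$, weakly increasing along rows and columns. Let
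\[
F^+_{\lar1,\dots,\lar m}\qquad\text{and}\qquad F^-_{\lar{m+1},\dots,\lar{n+1}}
\]
be $\Phi(L^+)$ and $\Phi(L^-)$, normalised so that the tableau in which all squares of each $\lar s$ have colour $s$ contributes $\prod_s\theta[Y_sL_s]$. The first depends on the $\zr r$ with $r\leq m$, and the second on those with $r\geq m$.

\begin{theorem}[Elliptic $\A_n$ AFLT integral with $n+1$ partitions]\label{thm2}
For $0\leq m\leq n+1$ and arbitrary partitions $\lar1,\dots,\lar{n+1}$,
\begin{multline*}
\Big\langle F^+_{\lar1,\dots,\lar m}\,F^-_{\lar{m+1},\dots,\lar{n+1}}\Big\rangle\\
=\prod_{s=1}^{n+1}\theta\big[(1-D_{s-1}^{-2})Q(L_s)+(t\bar A-B_s)L_s\big]\prod_{1\leq r<s\leq n+1}\theta\big[\sigma(\bar L_r-qL_r)L_s\big].
\end{multline*}
\end{theorem}

The right-hand side has one Nekrasov-type factor for each pair of partitions, like the product proposed in \cite[Section~7.1]{ARW21}. It vanishes if $\lar s$ has more than $k_s-k_{s-1}$ parts for some $s\leq\min\{m,n\}$, because $tL_s/a_s$ then contains the letter $1$.

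Our last theorem relates $F^\pm$ to known functions. We write $R^*_{\la/0}$ for the $p$-elliptic skew interpolation functions of Rains \cite{Rains12}, in the notation of \cite[Section~6.2]{ARW21}.

\begin{theorem}\label{thm3}
\textup{(i)} Up to factors independent of the integration variables, $F^+_{\la,0,\dots,0}$ and, for $m=n$, $F^-_\mu$ are equal to
\begin{align*}
R_\la&:=R^*_{\la/0}\big([t^{1/2}z^{\pm}];t^{k_1-1/2}t_1,t^{1/2}t_2\big),&&z=\zr1,\\
R'_\mu&:=R^*_{\mu/0}\big([t^{1/2}z^{\pm},t^{-1/2}t_4,t^{-1/2}t_5];t^{k_n-3/2}t_3t_4t_5,t^{1/2}t_6\big),&&z=\zr n,
\end{align*}
respectively. Here $(t_1,t_2)=(D_1a_1,D_1b_1)$, $t_3+\dots+t_6=t\bar A_{n+1}/D_n$ and $t_6=t/D_nb_{n+1}$.

\textup{(ii)} The function $F^+$ is regular at $t=q$, and there
\[
F^+_{\lar1,\dots,\lar m}=\prod_{s=1}^mF^+_{0,\dots,0,\lar s,0,\dots,0}.
\]
The $s$th factor depends on the integration variables only through $cZ_s-Z_{s-1}$. For $m=n+1$, Theorem~\ref{thm2} remains valid at $t=q$.
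\end{theorem}

By (i), the elliptic $\A_n$ AFLT integral of \cite{ARW25} is the case $m=n$, $\lar2=\dots=\lar n=0$ of Theorem~\ref{thm2}. Its version for bipartitions is covered by the remark ending Section~\ref{proofs}. By (ii), the case $m=n+1$, $t=q$ is an elliptic form of the integral of $n+1$ Schur functions. For general $t$ the $F^+$ play the role of generalised Macdonald polynomials. We do not prove that they degenerate to those polynomials, and so do not claim that Theorem~\ref{thm2} implies the results of \cite{YCWZ26,CYWZ26}.

Our proof uses Rains's interpolation kernel \cite{Rains18} and the recursion in the rank of \cite{ARW25}. We add one integration variable per letter at every vertex, evaluate the larger integral, and remove the extra variables by taking residues. Residue calculus of this kind goes back to \cite{vDS00}, and is used to produce difference operators in \cite{GRR13} and \cite[Section~4]{Rains18}. The sum \eqref{Phi} is a shuffle product in the sense of \cite{FHHSY09,Negut14}. Its terms with $I_0=I_{n+2}=0$ have the form of a product of deformed $W$-currents, or $qq$-characters \cite{FR98,Nekrasov16}.

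Section~\ref{prelim} collects the background, and Section~\ref{residues} carries out the residue calculus. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{proofs}, and Theorem~\ref{thm3} in Section~\ref{special}. Section~\ref{open} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Alphabets and shuffle products}

The functional equations of $\theta$ and $\Gamma$ read
\begin{equation}\label{rules}
\Gamma[(q-1)B]=\theta[B],\qquad\theta[B]=\theta[p\bar B],\qquad\Gamma[B]=\Gamma[-pq\bar B].
\end{equation}
Applying one of the last two to part of an alphabet is called \emph{reflection}. For instance, if $Z=\bar Z$ then
\begin{equation}\label{refl}
\Gamma[c(u+u^{-1})Z]=\Gamma[c(1-t)uZ].
\end{equation}
We extend $Q=(1+qt)e_2-(q+t)h_2$ plethystically to all alphabets. Then
\begin{equation}\label{Qrules}
Q(B+B')=Q(B)+Q(B')-q\sigma BB',\qquad te_2[(q-1)B]-h_2[(q-1)B]=(q-1)Q(B).
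\end{equation}

For functions $f,g$ of an unordered set of letters of any size, define
\[
(f*g)(W):=\sum_{W=I+J}f(I)g(J)\,\theta[-\sigma\bar IJ].
\]
Here $\theta[-\sigma\bar IJ]$ is the product of $S(w'/w)$ over $w\in I$ and $w'\in J$, where
\[
S(x):=\frac{\theta(tx)\,\theta(x/q)}{\theta(x)\,\theta(tx/q)}.
\]
The product $*$ is associative. Its unit $\delta$ is $1$ at $W=0$ and vanishes otherwise. We write
\[
f^B(W):=\theta[BW]f(W),\qquad H_{D,D'}(W):=H_{D'/D}(W/D),
\]
and note that $(f*g)^B=f^B*g^B$.

\subsection{Contours}\label{contours}

A \emph{contour} $C$ is a finite union of smooth curves bounding an open set $C^\circ\ni0$, such that $z\mapsto1/z$ interchanges $C^\circ$ and the exterior. The components of $\zr r$ are integrated over a contour $C_r$. Given finite sets $P_r$, we call the $C_r$ \emph{admissible} if $P_r\subset C_r^\circ$, if multiplication by $p$, $q$, $t$ or $c^2$ maps the closure of $C_r^\circ$ into $C_r^\circ$, and if multiplication by $c$ maps it into $C^\circ_{r\pm1}$.

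Let $\mathscr M$ be the monoid generated by $p,q,t,c^2$. Admissible contours exist unless
\begin{equation}\label{obstruction}
c^{|r-r'|}\alpha\alpha'\beta=1\qquad\text{for some }\alpha\in P_r,\ \alpha'\in P_{r'},\ \beta\in\mathscr M .
\end{equation}
Indeed, only finitely many of the points that are forced to lie in $C_r^\circ$ are outside the unit disc. Add to the unit disc a small disc around each of them and remove the images of these discs under inversion, taking relative radii that decrease as the modulus of the centre increases.

We always let $P_r$ generate, under $\mathscr M$, the fixed sequences of poles that tend to zero. As usual, the integral is then independent of the admissible contours and is holomorphic in the parameters wherever such contours exist; see \cite[Section~10]{Rains10}.

In Theorem~\ref{thm1}, $P_r$ consists of the letters of $U_r$ and the points
\begin{equation}\label{Pr}
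p^{l_r}w/D_r,\qquad p^{1-l_r}D_r/qw\qquad(w\in W),
\end{equation}
together with the same points for $\tilde W$ with $p$ and $q$ interchanged. Here $l_1\leq\dots\leq l_n\leq l_1+1$ are integers that may be chosen freely for each $w$. Thus the poles $p^lw/D_r$ and $p^lqw/D_r$ of $\Phi$ lie inside $C_r$ exactly when $l\geq l_r$. In Theorem~\ref{thm2} we take, for the letters of $L_s$, $l_r=0$ if $r<s$ and $l_r=1$ if $r\geq s$.

These contours exist. For a point of the first kind in \eqref{Pr} and a point of the second kind belonging to $w'$, with the same integers $l_r$,
\[
c^{|r-r'|}\alpha\alpha'=p^{1+l_r-l_{r'}}\,c^{|r-r'|+r'-r}\,w/qw' .
\]
If $w/w'\in q^{\mathbb Z}t^{\mathbb Z}$, this contains a positive power of $p$, so \eqref{obstruction} fails. The letters $t/D_{s-1}b_s$ of $U_{s-1}$ and $D_sb_s$ of $U_s$ have the same form as the points \eqref{Pr} for $L_s$. The letters involving $a_s$ pair with each other in the same way, and all other products involve a free parameter. This argument also applies for $t=q$.

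\subsection{The interpolation kernel}

We write $\doteq$ for equality up to a nonzero factor that is independent of the variables. The interpolation kernel $\K_e(x;y)=\K_e(y;x)$ is a meromorphic function of $x,y\in(\mathbb C^*)^k$, invariant under permutations and inversions of the components of each. We use the following properties from \cite[Sections~2 and~3]{Rains18}. The last is \cite[Lemma~3.11]{Rains18}.
\begin{enumerate}
\item[(K1)] With $(z;p,q):=\prod_{i,j\geq0}(1-zp^iq^j)$, the kernel becomes holomorphic when multiplied by
\[
\prod_{i,j}(ex_i^{\pm}y_j^{\pm};p,q)\prod_{i<j}(c^2x_i^{\pm}x_j^{\pm};p,q)(c^2y_i^{\pm}y_j^{\pm};p,q).
\]
\item[(K2)] $\K_c(x;y)=\Gamma[cXY]$.
\item[(K3)] (Braid relation.) If $U=u+v$ and $uvd^2e^2=pq$, then
\[
\int\K_d(x;z)\K_e(z;y)\Gamma[UZ]\Delta(z)\frac{\dup z}z\doteq\Gamma[dUX+eUY]\,\K_{de}(x;y).
\]
\item[(K4)] $\displaystyle\lim_{\xi\to1}(1-\xi)\K_e(x,v;y,\xi v/e)\doteq\Gamma(v^2)\Gamma(e^2/v^2)\,\Gamma[(1-t)(vX+eY/v)]\,\K_e(x;y)$.
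\end{enumerate}

The next lemma is the recursion in the rank used in \cite{ARW25}. We include a proof in our notation.

\begin{lemma}\label{key}
Let $x,z$ have $k$ components and $y$ have $\ell\geq k$ components. If $B=a+b$ with $t^{\ell-k-1}ab=1$, then
\[
\Gamma[DcBY]\int\K_D(x;z)\,\Gamma\big[cZY+t\bar BZ/D\big]\Delta(z)\frac{\dup z}z\doteq\Gamma[t\bar BX]\,\K_{Dc}(x,a,at,\dots,at^{\ell-k-1};y).
\]
\end{lemma}

\begin{proof}
For $k=\ell$ we have $t\bar B=B$, and the claim is (K3) with $e=c$. Suppose that it holds for some $k\geq1$, and take residues as $x_k$ tends to $v:=t/b=at^{\ell-k}$. On the right the pole comes from $\Gamma(t/bx_k)$. On the left the poles $z_i=v/D$ and $z_i=x_k/D$ pinch the contour. Only one variable is pinched, since $\Delta$ vanishes for $z_i=z_j$. By (K4) and \eqref{refl}, setting $z_k=v/D$ leaves the integral in $k-1$ variables multiplied by
\[
\Gamma[(1-t)v(X-Z/D+cY/D)].
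\]
This factor replaces $b$ by $b/t$ in all three places, which gives the claim for $k-1$.
\end{proof}

\section{Residues of chains of kernels}\label{residues}

\subsection{Chains}

Let $\W:=W+\tilde W$ have $N$ letters. A \emph{chain} is an integral
\[
\I(x;x')=\int\prod_{r=0}^RE_r\big(\zr{r-1};\zr r\big)\prod_{r=0}^{R-1}\Gamma[U_rZ_r]\,\Delta\big(\zr r\big)\frac{\dup\zr r}{\zr r},
\]
in which $\zr{-1}=x$ and $\zr R=x'$ have $N$ components and $\zr r$ has $N+k_r$ components. Each $E_r$ is $\Gamma[cZ_{r-1}Z_r]$, in which case we put $e_r:=c$. If $r\in\{0,R\}$ and both vectors have $N$ components, we also allow $E_r=\K_{e_r}$. The \emph{level} of $\zr r$ is $D_r:=e_0\cdots e_r$, and $D_{-1}:=1$. In the chains that we use, either all $k_r$ vanish or the remaining $k_r$ variables carry the density \eqref{density}. The letters of the $U_r$ never satisfy \eqref{obstruction}.

For $K\subseteq\W$ let $x_K$ be the vector of all letters of $\W$, with those in $K\cap W$ multiplied by $q$ and those in $K\cap\tilde W$ multiplied by $p$. For a function $f$ of two vectors of levels $D$ and $D'$, let
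\[
R_{K,M}f:=\lim_{\xi\to(1,\dots,1)}\prod_{w\in\W}(1-\xi_w)\,f(x_K/D;\,\xi x_M/D'),\qquad\rho_{K,M}f:=\frac{R_{K,M}f}{R_{\emptyset,\emptyset}f}.
\]
If the vectors have more than $N$ components, the others are left free, and from now on $Z_r$ denotes the alphabet of these free components.

\emph{Convention.} We display only the factors belonging to $W$. A factor $\theta[\,\cdot\,]$ or $H$ involving $K$ stands for that factor with $K\cap W$ in place of $K$, times its tilde version with $K\cap\tilde W$ in place of $K$. The alphabet $\W$ is the same in both.

\begin{lemma}\label{pinch}
For $M\subseteq K$,
\[
\rho_{K,M}\big(\I\,\Delta(x')\big)=\bigg\langle\sum\ \prod_{r=0}^R\rho_{K_{r-1},K_r}\big(E_r\,\Delta(\zr r)\big)\prod_{r=0}^{R-1}\theta\big[(U_r-pq\bar U_r)K_r/D_r\big]\bigg\rangle,
\]
where the sum is over $K=K_{-1}\supseteq K_0\supseteq\dots\supseteq K_R=M$. The average is over the free components, with any contours \eqref{Pr} for which all $l_r\in\{0,1\}$.
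\end{lemma}

\begin{proof}
Different letters are generic and do not interact, so consider one letter $w\in W$, and put $w':=\xi_ww$. By (K1), the corresponding component of $x$ forces points of the form $qw/\beta D_r$, $\beta\in\mathscr M$, to lie outside $C_r$. The component of $x'$ forces points $\beta w'/D_r$ to lie inside. As $w'\to w$ these collide only at $w/D_r$ and $qw/D_r$.

Fix $s$, and choose contours $C_r$ that have these two points inside for $r<s$ and outside for $r\geq s$, and that separate all other poles correctly. They satisfy \eqref{Pr} with $l_r=0$ for $r<s$ and $l_r=1$ for $r\geq s$. For $w'\neq w$ we obtain admissible contours for $\I$ as follows. For $r<s$ remove small discs around $w/D_r$ and $qw/D_r$. For $r\geq s$ add small discs around $w'/D_r$ and $qw'/D_r$. Do the opposite at the reciprocal points. The radii are small compared with $|w-w'|$, and increase with the distance along the chain from $x$ (for $r<s$) or from $x'$ (for $r\geq s$).

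Expand the integral according to which variables lie on the small circles, and evaluate these starting from the two ends. By the choice of radii, such a variable encloses at most a simple pole, at the centre of its circle. The pole is present only if the neighbouring vector on the side of the relevant end is that end, or has a component already fixed at one of its two points. Two components of one vector cannot both be fixed, since $1/\big(\Gamma(z)\Gamma(1/z)\big)$ vanishes for $z\in q^{\mathbb Z}$.

Hence in every nonzero term one component is fixed in each $\zr r$ with $r\leq r_1$ or $r\geq r_2$, for some $r_1<s\leq r_2$. The other components are integrated over the $C_r$. Such a term is holomorphic at $w'=w$ unless $r_1+1=r_2=s$, and then its only singularity is an at most simple pole of $E_s$. Therefore $R_{K,M}$ is a sum of integrals of the products of the $R_{K_{r-1},K_r}E_r$ with the remaining factors, times a constant that is the same for all terms. By (K1), $R_{K_{r-1},K_r}E_r=0$ unless $K_r\subseteq K_{r-1}$.

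Passing from $\emptyset$ to $K_r$ adds $(q-1)(K_r/D_r-D_r\bar K_r/q)$ to the full alphabet of $\zr r$. By \eqref{rules} this multiplies the factor containing $U_r$ by $\theta[(U_r-pq\bar U_r)K_r/D_r]$. Finally, when all $K_r$ are empty, the components fixed for $w$ meet the free components of $\zr r$ through the factor $\Gamma[(t+c^2)(w/D_r+D_r/w)Z_r]=1$. Thus $R_{\emptyset,\emptyset}$ is a constant times the integral of the density, and the lemma follows.
\end{proof}

\subsection{Shuffle identities}

\begin{proposition}\label{edge}
The function $H_d$ is independent of the choice of $w$ in \eqref{Hrec}, and $H_1=\delta$ and $H_c=\theta[Q]$. If $B=\beta+\beta'$ with $\beta\beta'(DD'D'')^2=pq$, then
\begin{equation}\label{dbraid}
H^{D''^2B}_{D,D'}*H^{D^2B}_{D',D''}=H^{D'^2B}_{D,D''},\qquad\text{and in particular}\qquad H_{D,D'}*H_{D',D}=\delta .
\end{equation}
Moreover, let $E(z;z')$ be one of the factors $E_r$, with levels $D,D'$ and free alphabets $Z,Z'$. Then for $K=M+I$,
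\begin{equation}\label{weight}
\rho_{K,M}\big(E\,\Delta(z')\big)=\theta\Big[g(K)-g'(M)+(1-t)c^2\bar\W I-\sigma\bar IM+\frac{(1-t)(cZ'-Z)I}{D}\Big]H_{D,D'}(I),
\end{equation}
where $g(K):=(1-t)(Z+\W/D)K/D-Q(K)/D^2$, and $g'$ is the same with $Z',D'$.
\end{proposition}

\begin{proof}
Define $h_{D,D'}(K,M)$ by \eqref{weight}, in place of $H_{D,D'}(I)$.

First let $E$ be the product of gamma functions, so that $D'=cD$. Put
\[
\mathbf Z:=Z+\W/D+D\bar\W,\qquad P:=K/D-D\bar K/q,
\]
and define $\mathbf Z'$ and $P'$ in the same way from $Z'$, $D'$ and $M$. The two full alphabets are $\mathbf Z+(q-1)P$ and $\mathbf Z'+(q-1)P'$. By \eqref{rules} and reflection, $E$ contributes
\[
\theta\big[c\mathbf Z'P+c\mathbf ZP'+c(q-1)PP'\big]=\theta\Big[\frac{(1-t)(c\mathbf Z'K+\mathbf ZM)}D+\frac{q\sigma KM}{D^2}-\sigma\bar KM\Big].
\]
The letters $\xi_w$ cancel here before the limit is taken. Apart from a constant, $\Delta$ is the $\Gamma$ of $te_2-h_2$ of the full alphabet. So by \eqref{Qrules} and reflection, $\Delta(z')$ contributes
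\[
\theta\big[(t-1)\mathbf Z'P'+Q(P')\big]=\theta\Big[\frac{(t-1)(1+c^2)\mathbf Z'M}{D'}+\frac{Q(M)}{D'^2}+\frac{Q(-M)}{D^2}+\sigma M\bar M\Big].
\]
Shifted letters of $W$ and $\tilde W$ interact through factors $\Gamma[(p-1)(q-1)B]$, with $B$ a multiple of a product $(u-v)(u'-v')$. These equal $1$, because $\Gamma[(p-1)(q-1)u]=-1/u$. Multiplying the two contributions and using $Q(I)=Q(K)+Q(-M)+q\sigma KM$, we find
\begin{equation}\label{cauchy}
h_{D,cD}(K,M)=\theta[Q(I)/D^2].
\end{equation}

Now let $E$ be a kernel. By rescaling the letters we may take $D=1$ and $D'=d$. Iterating (K4) gives
\[
R_{K,K}\big(\K_d\,\Delta\big)\doteq\frac{\phi(x_K)}{\phi(x_K/d)},\qquad\phi(x):=\prod_i\Gamma(x_i^2)\prod_{i<j}\frac{\Gamma(x_ix_j)}{\Gamma(tx_ix_j)} .
\]
By \eqref{Qrules}, $\phi(x_K)/\phi(x_\emptyset)$ and $\phi(x_K/d)/\phi(x_\emptyset/d)$ are $\theta[g(K)]$ and $\theta[g'(K)]$, up to the same power of $t$. Hence $h_{1,d}(K,K)=1$.

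The left-hand side of (K3) is a chain with $R=1$. Apply Lemma~\ref{pinch} to it and put $\Omega:=dU$. The factors containing $g$ and $\bar\W$ cancel between the two sides, and we obtain
\begin{multline}\label{hbraid}
\sum_{K-M=I+J}h_{1,d}(K,M+J)\,h_{d,de}(M+J,M)\,\theta\big[\Omega(e^2I+J/d^2)-\sigma\bar IJ\big]\\
=h_{1,de}(K,M)\,\theta[\Omega(K-M)].
\end{multline}
Take $e=c$, so that $\Omega=\omega+t/\omega$ with $\omega$ arbitrary, and use \eqref{cauchy}. For $\omega=1/w$ with $w$ a letter of $K-M$, the right-hand side vanishes, while the coefficient of $h_{1,d}(K,M)$ on the left does not. Comparing with \eqref{Hrec}, induction on the size of $K-M$ gives $h_{1,d}(K,M)=H_d(K-M)$, whichever $w$ is used. If $K-M$ meets both $W$ and $\tilde W$, the induction works because the sum for $H_d\tilde H_d$ factorises, and the factor containing $w$ vanishes. This proves \eqref{weight} for kernels.

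The recursion \eqref{Hrec} is regular at $d=1$ and is then solved by $\delta$. Putting $d=1$ and $e=c$ in \eqref{hbraid} gives $H_c=\theta[Q]$, so \eqref{cauchy} agrees with \eqref{weight}. For general $e$, \eqref{hbraid} is the case $D=1$ of \eqref{dbraid}, and the general case follows by rescaling. The second identity in \eqref{dbraid} is the case $D''=D$.
\end{proof}

When \eqref{weight} is inserted in Lemma~\ref{pinch}, the terms $g$ telescope. For every chain we thus have
\begin{equation}\label{chain}
\rho_{\W,\emptyset}\,\I=\Theta\cdot\Big\langle H^{V_0}_{D_{-1},D_0}*\dots*H^{V_R}_{D_{R-1},D_R}\Big\rangle(\W),\qquad V_r:=Y_r+\sum_{i<r}\frac{U_i-pq\bar U_i}{D_i},
\end{equation}
where $Y_r=(1-t)(cZ_r-Z_{r-1})/D_{r-1}$ and the nonzero factor $\Theta$ depends only on $W$ and $\tilde W$.

\section{The elliptic $\A_n$ AFLT integral}\label{proofs}

\subsection{Proof of Theorem~\ref{thm1}}

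By Proposition~\ref{edge},
\begin{equation}\label{Phishuffle}
\Phi=\Psi*H^A_{D_{n+1},c},\qquad\Psi:=H^{B_0}_{1,D_0}*H^{B_1+Y_1}_{D_0,D_1}*\dots*H^{B_{n+1}+Y_{n+1}}_{D_n,D_{n+1}} .
\end{equation}
With the convention of Section~\ref{residues}, the claim is that $\langle\Phi\rangle=H^{t\bar A}_{1,c}$.

We first reduce to the case $l_r\in\{0,1\}$. Replace a letter $w$ of $W$ by $pw$. The factors $S$ are unchanged, and $H_{D,D'}$ is multiplied by $(pqw^2/DD')^4$. This is clear for one letter, and follows in general from \eqref{Hrec} with a distinguished letter other than $w$. Each factor $H^B_{D,D'}$ in \eqref{Phishuffle}, and also $H^{t\bar A}_{1,c}$, has an exponent $B$ whose coefficients add up to $2n+4$. By \eqref{balance}, $(DD')^4$ times the product of the letters of $B$, counted with multiplicity, is $t^{n+2}d^2c^{2n+6}$ in every case. Hence both sides of the claim have the same multiplier, and we may shift all the $l_r$ belonging to $w$ by any integer.

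Write $A':=a'+b'$ and $A'':=a_{n+1}+b_{n+1}$, and choose $e$ with $e^2a'b'=t^{k_n+1}$. Let $\I$ be the chain with $R=n+2$, $k_0=k_{n+1}=0$, and
\[
E_0=\K_d,\qquad E_{n+2}=\K_{e/D_{n+1}},\qquad U_{n+1}=D_{n+1}A'.
\]
Its other $E_r$ are products of gamma functions, and $U_0,\dots,U_n$ are given by the formula in \eqref{density}. We transform $\I$ in four steps, ignoring factors that depend only on $x'$ and the parameters.

First, Lemma~\ref{key} with $(D,B)=(D_{r-1},A_r)$, for $r=1,\dots,n$, integrates out $\zr0,\dots,\zr{n-1}$. The result is $\Gamma[t(\bar A_1+\dots+\bar A_n)X]\,\K_{D_n}(\mathbf x;\zr n)$. Here $\mathbf x$ consists of $x$ and the progressions $a_r,a_rt,\dots,a_rt^{k_r-k_{r-1}-1}$.

Second, Lemma~\ref{key} with $(D,B)=(e/D_{n+1},t\bar A'/e)$ integrates out $\zr{n+1}$. The result is $\K_{e/D_n}(\mathbf x';\zr n)$, where $\mathbf x'$ consists of $x'$ and a progression of length $k_n$.

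Third, only the part $t\bar A''/D_n$ of $U_n$ is left. By \eqref{balance} the braid relation applies to $\zr n$, and gives $\Gamma[t\bar A''X]\,\K_e(\mathbf x;\mathbf x')$.

Fourth, we read Lemma~\ref{key} from right to left, with $(D,B)=(e/c,t\bar A'/e)$ and $y=\mathbf x$. By \eqref{refl}, the $r$th progression in $\mathbf x$ contributes $\Gamma[cA_rZ]$ to the new integrand. Altogether,
\[
\I(x;x')=f(x')\,\Gamma[t\bar AX]\,\I'(x;x').
\]
Here $f$ is a product of gamma functions with generic arguments, and $\I'$ is the chain with $R=1$, $k_0=0$, $e_0=c$, $E_1=\K_{e/c}$ and $U_0=c(A-A'')$.

Now apply $\rho_{\W,\emptyset}$ and use \eqref{chain} on both sides. The factor $\Gamma[t\bar AX]$ contributes $\theta[(t\bar A-c^2A)W]$. For $\I$ the sums in $V_r$ telescope:
\[
\sum_{i<r}\frac{U_i-pq\bar U_i}{D_i}=\begin{cases}B_r-c^2A&\text{if }r\leq n+1,\\ A-A''+t\bar A''/D_n^2-c^2A&\text{if }r=n+2.\end{cases}
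\]
For $\I'$ we have $V_1=A-A''-t\bar A+t\bar A''$. Put $C:=A-A''$ and $B:=A''/e^2$. By \eqref{balance}, $t\bar A''=D_{n+1}^2B$. After multiplication by $\theta[c^2AW]$ we therefore have
\[
\langle\Psi\rangle*H^{C+c^2B}_{D_{n+1},e}=H^{t\bar A}_{1,c}*H^{C+D_{n+1}^2B}_{c,e}.
\]
This holds for all $W$ and $\tilde W$, so we may multiply on the right by $H^{C+D_{n+1}^2B}_{e,c}$. The two letters of $B$ have product $pq/(D_{n+1}ec)^2$. By \eqref{dbraid}, the left-hand side becomes $\langle\Psi\rangle*H^{A}_{D_{n+1},c}=\langle\Phi\rangle$, and the right-hand side becomes $H^{t\bar A}_{1,c}$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Identify the letter $q^{j-1}t^{1-i}/b_s$ with the square $(i,j)$ in the $s$th copy of $\mathbb Z^2$. Then $L_s$ is the diagram of $\lar s$ if $s\leq m$, and its image under $(i,j)\mapsto(1-i,1-j)$ if $s>m$.

\begin{lemma}\label{tableaux}
Let $W$ consist of one skew diagram in each copy of $\mathbb Z^2$, and multiply the letter in square $(i,j)$ by $e^{\varepsilon(i+j)}$. Then $H_{D,D'}(W)$ has a limit as $\varepsilon\to0$. In \eqref{Phi}, and in \eqref{dbraid}, every term has a limit, which is zero unless the colours weakly decrease in $i$ and in $j$.
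\end{lemma}

\begin{proof}
Expand each $H$ completely by \eqref{Hrec}, always choosing for $w$ a square whose upper left diagonal neighbour is not in the current set. The coefficient $\theta[(w^{-1}+tw)c^2W]$ by which we divide then has a nonzero limit. So each expression is a sum over maps $\tau$ from the squares to a totally ordered set, refining the colours, of
\[
\prod_{\tau(w)<\tau(w')}S(w'/w)
\]
times a factor that is regular at $\varepsilon=0$.

The factor $S(w'/w)$ has a simple zero at $\varepsilon=0$ if $w'$ is the right or lower neighbour of $w$. It has a simple pole if $w'$ is the lower right diagonal neighbour. Otherwise it is regular and nonzero. Call such a pair with $\tau(w)<\tau(w')$ an edge ascent or a diagonal ascent, respectively.

A diagonal ascent spans a $2\times2$ block of the diagram, and the path through the upper right square of the block contains an edge ascent. Different blocks have disjoint paths. So there are at least as many edge ascents as diagonal ascents, and the product is regular.

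Suppose that the two numbers are equal. Using also the paths through the lower left squares, we see that every edge ascent lies on the lower path of a block with a diagonal ascent. A block with a diagonal ascent has an ascent on its top or right side. Hence the block above it, or the block to its right, also has a diagonal ascent. This cannot continue indefinitely, so there are no ascents at all.
\end{proof}

Let $L:=L^++L^-$. The contours for $L$ remain admissible for small $\varepsilon$, so we may let $\varepsilon\to0$ in Theorem~\ref{thm1} with $\tilde W=0$. This gives
\[
\langle\Phi(L)\rangle=\theta[Q(L)+t\bar AL].
\]
If $s\leq m$, the square of $L_s$ with the largest colour is $w=1/b_s$, and $\theta[B_rw]$ vanishes for $r>s$. If $s>m$, the square with the smallest colour is $w=t/qb_s$, and $\theta[B_rw]$ vanishes for $r<s$. This leaves the tableaux described in the introduction. In particular, all colours in $L^+$ are smaller than all colours in $L^-$, so
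\[
\Phi(L)=\theta[-\sigma\bar L^+L^-]\,\Phi(L^+)\,\Phi(L^-).
\]
It follows that $F^+F^-$ is $\Phi(L)$ divided by
\[
\theta\bigg[\sum_s\Big(B_sL_s+\frac{Q(L_s)}{D_{s-1}^2}\Big)-\sigma\sum_{r<s}\bar L_rL_s\bigg],
\]
which is finite and nonzero. Expanding $Q(L)$ by \eqref{Qrules} completes the proof. \qed

\begin{remark}
Let $1\leq m\leq n$. In Theorem~\ref{thm2} we may multiply the integrand by $\tilde F^+_{\tilde\la,0,\dots,0}\tilde F^-_{0,\dots,0,\tilde\mu}$, and the right-hand side by the corresponding product with $p$ and $q$ interchanged. To see this, let $M$ bound the parts of all the partitions. Take all $l_r=M+1$ for the letters of $L_1$ and $\tilde L_1$, and all $l_r=-M$ for those of $L_{n+1}$ and $\tilde L_{n+1}$. Each product in \eqref{obstruction} without a free parameter then contains a positive power of $p$ or of $q$. So admissible contours exist, and the proof above applies to $W$ and $\tilde W$ together.
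\end{remark}

\section{Special cases}\label{special}

\subsection{Proof of Theorem~\ref{thm3}(i)}

The function $F^+_{\la,0,\dots,0}$ depends only on $d$, $A_1$ and $\zr1$. For $m=n$, the function $F^-_\mu$ depends only on $D_n$, $A_{n+1}$ and $\zr n$. We may therefore assume that $n=m=1$, and we write $k:=k_1$. Then $F^+_\la$ and $R_\la$ depend only on $t_1,t_2$, while $F^-_\mu$ and $R'_\mu$ depend only on $t_3,\dots,t_6$.

Let $E_\kappa(u):=\theta[(1-t)c^2\chi_\kappa Z_1/u]$. By their definitions, $F^+_\la$ and $R_\la$ are linear combinations of the $E_\kappa(t_2)$ with $\kappa\subseteq\la$. Likewise $F^-_\mu$ and $R'_\mu$ are combinations of the $E_\kappa(t_6)$ with $\kappa\subseteq\mu$. For $\kappa_1\leq M$, $E_\kappa(u)$ lies in the space $V(u)$ of $\mathrm{BC}_k$-symmetric $p$-elliptic functions with denominator $\prod_{i}\prod_{j=1}^M\theta(pq^jz_i^{\pm}/u)$. The dimension of $V(u)$ is $\binom{M+k}k$, the number of partitions contained in $(M^k)$.

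By Theorem~\ref{thm2},
\begin{equation}\label{gram}
\mathcal A_{\la\mu}:=\langle F^+_\la F^-_\mu\rangle=f_\la g_\mu\,\theta\big[(t\bar A_2-c^2A_2)L_1+(t\bar A_1-A_1)L_2+\sigma(\bar L_1-qL_1)L_2\big],
\end{equation}
where $f_\la$ depends only on $t_1,t_2$ and $g_\mu$ only on $t_3,\dots,t_6$. After reflection, the elliptic AFLT integral \cite[Theorem~1.4]{ARW21} states that $\langle R_\la R'_\mu\rangle$ has the same form with different $f_\la$ and $g_\mu$. In both cases $g_\mu\neq0$, and $f_\la\neq0$ exactly when $\la$ has at most $k$ parts. We rescale $R_\la$ and $R'_\mu$ so that $\langle R_\la R'_\mu\rangle=\mathcal A_{\la\mu}$.

Restrict $\la$ and $\mu$ to $(M^k)$, and let $\zeta:=t/b_1b_2$ tend to $1$. The only part of \eqref{gram} that can vanish or diverge is
\[
\theta\big[\zeta(\chi_\la+t\bar\chi_\mu/q-\sigma\chi_\la\bar\chi_\mu)\big].
\]
Its order at $\zeta=1$ is the number of addable squares of $\mu$ that lie in $\la$, minus the number of removable squares $(i,j)$ of $\mu$ with $(i+1,j+1)\in\la$. Addable and removable squares alternate along the rim of $\mu$. Each removable square that is counted forces both adjacent addable squares to be counted. So the order is zero if $\la\subseteq\mu$ and positive otherwise. Thus at $\zeta=1$ the matrix $\mathcal A$ is supported on $\la\subseteq\mu$ and is invertible.

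It follows that for generic parameters the average is a perfect pairing of $V(t_2)$ and $V(t_6)$, and that all four families are bases. Write
\[
F^+_\la=\sum_{\kappa\subseteq\la}T_{\la\kappa}R_\kappa,\qquad F^-_\mu=\sum_{\kappa\subseteq\mu}T'_{\mu\kappa}R'_\kappa,
\]
so that $\mathcal A=T\mathcal A\,T'^{\mathsf T}$. The condition $\zeta=1$ leaves $(t_1,t_2)$ and $(t_3,\dots,t_6)$ separately generic. Imposing it shows that $T=\mathcal A\,(T'^{\mathsf T})^{-1}\mathcal A^{-1}$ is supported on $\la\subseteq\kappa$. Hence $T$ is diagonal, and taking $\mu=0$ shows that it is the identity.

For any $\mu$ with $\mu_1\leq M$, the element $F^-_\mu-R'_\mu$ of $V(t_6)$ now pairs to zero with $V(t_2)$, and so vanishes. In the same way $F^+_\la=0=R_\la$ if $\la$ has more than $k$ parts. \qed

\subsection{Proof of Theorem~\ref{thm3}(ii)}

Put $\varepsilon:=\log(t/q)$. In this proof $K=\sum_{s\leq m}K_s$, $J$ and $M$ are the alphabets of tuples of partitions, placed as in $L^+$. For $K=M+I$ let
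\[
\psi(K,M):=\theta\big[c^2(b_1+\dots+b_m)I-\sigma\bar IM\big].
\]
Let $i_a$ and $m_a$ count the squares of $I_s$ and $M_s$ on the diagonal $j-i=a$. The $s$th diagram contributes
\[
i_0+\sum_a(m_{a+1}+m_{a-1}-2m_a)\,i_a=\frac12\sum_a(i_a-i_{a+1})^2
\]
to the order of $\psi$ at $\varepsilon=0$. The equality holds because $\sum_a(m_a-m_{a+1})^2=2m_0$ for every partition. The contribution is positive if $I_s\neq0$.

Next we claim that $G(K,M):=H_d(K-M)\psi(K,M)$ is regular at $\varepsilon=0$, and that there
\begin{equation}\label{Gfac}
G(K,M)=\frac{X(K)}{X(M)}\prod_sG(K_s,M_s),\qquad X(K):=\theta\Big[-\sigma\sum_{r<s}\bar K_rK_s\Big].
\end{equation}
Let $\Omega=\omega+t/\omega$. By \eqref{dbraid} and Lemma~\ref{tableaux}, the sum
\begin{equation}\label{Grel}
\sum_{M\subseteq J\subseteq K}G(K,J)\,\psi(J,M)\,\theta\big[(c^2-1)\Omega(K-J)+(d^{-2}-1)\Omega(J-M)+Q(J-M)/d^2\big]
\end{equation}
is independent of $\omega$. With $\eta(x):=x\theta'(x)/\theta(x)$ we have
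\[
\theta[(c^2-1)\Omega I]=\prod_{w\in I}\frac1{tw^2}\cdot\Big(1+\varepsilon\sum_{w\in I}\big(2-\eta(w\omega)-\eta(tw/\omega)\big)+O(\varepsilon^2)\Big).
\]
For $I\neq0$ the coefficient of $\varepsilon$ has poles in $\omega$, and so is not constant. Subtract the values of \eqref{Grel} at two generic $\omega$, and divide by $\varepsilon$. We obtain a recursion with regular coefficients in which the coefficient of $G(K,M)$ is nonzero at $\varepsilon=0$. Hence $G$ is regular, and its value at $\varepsilon=0$ is determined by the limiting recursion and $G(K,K)=1$.

In this limit a term $J\neq M$ survives only if $J-M$ lies in a single diagram, say the $s$th. For $t=q$ we have $S(x)=S(1/x)$, so for such terms $\psi(J,M)=\psi(J_s,M_s)X(J)/X(M)$ to leading order. The coefficient of $G(K,M)$ is also a sum of contributions from the separate diagrams. If the right-hand side of \eqref{Gfac} is substituted, the limiting recursion therefore becomes a sum over $s$ of multiples of the recursions for $(K_s,M_s)$. This proves \eqref{Gfac}.

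Now consider a tableau in $\Phi(L^+)$. If a colour $r\geq1$ occurs in a diagram $s>r$, its weight contains the corresponding factor of $\psi$, and so tends to zero. The remaining tableaux have colour $s$ on some $K_s\subseteq L_s$ and colour $0$ elsewhere. Their weight is $G(L^+,K)X(K)$ times a product of regular factors, of which the $s$th depends only on $L_s$ and $K_s$. By \eqref{Gfac},
\[
\Phi(L^+)=X(L^+)\prod_s\Phi(L_s)\qquad\text{at }t=q,
\]
and $\Phi(L_s)$ involves the integration variables only through $Y_s$. The normalising factor splits in the same way. Finally, admissible contours exist at $t=q$, so Theorem~\ref{thm2} holds there by continuity. \qed

\section{Open problems}\label{open}

We expect a suitable limit $p\to0$ of $F^+$ to be the generalised Macdonald polynomial. The one-square case supports this. In $F^+_{0,(1)}$ the coefficient of $\theta[Y_1/b_2]$ contains the ratio $\theta(pq/t)/\theta(b_1/b_2)$, which is the elliptic counterpart of the mixing coefficient in \cite{MS14}. We have not proved the limit in general.

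We allow bipartitions only at the two ends of the Dynkin diagram. If a label with $2\leq s\leq n$ has two nonempty components, the contours used here no longer exist, and the integral would have to be regularised.

Finally, $H_d$ is a product for $d=c$, but for general $d$ we know it only through the recursion \eqref{Hrec}. A determinant formula would make \eqref{Phi} more explicit.

\end{document}
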